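\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathsf T}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\argmax}{\operatorname*{argmax}}
\newcommand{\Xs}{X_{t_{i-1}}}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\allowdisplaybreaks

\begin{document}
\title[Change points of every detectable size in ergodic diffusions]
{Limit laws and efficient estimation for change points of every detectable size in discretely observed ergodic diffusion processes}
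\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{change point estimation, diffusion processes, discrete observations, local asymptotic minimax bound, quasi-likelihood}
\maketitle

\begin{abstract}
An ergodic diffusion is observed $n$ times with step $h$, where $h\to0$ and $nh\to\infty$. At an unknown time its diffusion parameter changes by $\Delta\alpha$ and its drift parameter by $\Delta\beta$. We find the limit distribution of quasi-likelihood change point estimators in the whole range $n|\Delta\alpha|^2+nh|\Delta\beta|^2\to\infty$, outside which consistent estimation is impossible. Four types of limit occur. They cover the fixed changes left open by Tonaki, Kaino and Uchida (2021), and a transition at $|\Delta\alpha|\asymp\sqrt h$ beyond which the limit found there fails. No mixing rate is assumed, and a contrast based on conditional moments needs no condition such as $nh^2\to0$. A quasi-Bayes estimator attains the local asymptotic minimax bound of the exact model with known parameters, for change points on the observation grid. The same confidence interval serves for all four types.
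\end{abstract}

\section{Introduction}\label{sec1}
Let $X$ be the solution in $\RR^d$ of
\begin{equation}\label{sde}
\dd X_t=b(X_t,\beta(t))\dd t+a(X_t,\alpha(t))\dd W_t,\qquad X_0=x_0,\qquad
(\alpha(t),\beta(t))=\begin{cases}\theta_1,&t<\tau_*T,\\ \theta_2,&t\ge\tau_*T.\end{cases}
\end{equation}
Here $W$ is a standard Wiener process in $\RR^d$, and the vector $b$ and the $d\times d$ matrix $a$ are known functions. The unknown values $\theta_r=(\alpha_r,\beta_r)$, $r=1,2$, lie in a compact convex set $\Theta=\Theta_A\times\Theta_B\subset\RR^p\times\RR^q$ with non-empty interior. The data are $X_{t_i}$, $t_i=ih$, $0\le i\le n$, where $h\to0$ and $T=nh\to\infty$. The aim is to estimate $\tau_*$. We allow $\theta_1,\theta_2$ and $\tau_*$ to depend on $n$, and put $\Delta\alpha=\alpha_1-\alpha_2$, $\Delta\beta=\beta_1-\beta_2$.

Tonaki et al. (2021) studied this problem under $nh^2\to0$, for a change in only one of the two parameters. For a shrinking change they proved that the rescaled error converges to the argmax of a two-sided Wiener process with drift. For the diffusion parameter they assumed $h/|\Delta\alpha|^2\to\infty$ and $T|\Delta\alpha|\to0$, and for the drift parameter $T|\Delta\beta|^4\to0$. In both cases they also assumed a uniform law of large numbers. For a fixed change they obtained the rates $n$ and $T$, under bounds that are uniform in the state, and left the limit distribution open. Tonaki and Uchida (2021) dropped $T|\Delta\alpha|\to0$ by assuming the uniform law of large numbers for a larger class of functions. They also treated drift and diffusion changes at different times.

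For fixed $T$, Iacus and Yoshida (2012) derived mixed limit laws for a change in the diffusion parameter; see also Casini and Perron (2018). For fixed drift changes in particular continuously observed models, the rate $T$ is due to Pap and Szab\'o (2015) and Chen et al. (2016). In discrete time, limit laws for fixed changes go back to Hinkley (1970); for dependent data see Bai (2000) and Larsen (2026).

We treat all sizes of change together, including simultaneous changes of $\alpha$ and $\beta$. The relevant quantity is
\begin{equation}\label{eps}
\ve^2=|\Delta\alpha|^2+h|\Delta\beta|^2 .
\end{equation}
The change can be located to within about $\ve^{-2}$ observations, that is, within a time $h/\ve^2$. The limit law depends on whether the diffusion equilibrates, moves, or stays still during this time. We obtain it whenever $n\ve^2\to\infty$ and a non-degeneracy condition holds, and we show that both conditions are necessary. We also compute the local asymptotic minimax risk and attain it. The nuisance parameters are estimated without prior information on where the change is.

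Several tools are borrowed. Contrasts built from exact conditional moments come from the theory of martingale estimating functions (Bibby and S{\o}rensen, 1995). The use of Sobolev's inequality for plug-in errors follows Iacus and Yoshida (2012), and the representation of the exact score follows Gobet (2002). The Bayesian approach to the lower bound is that of Ibragimov and Has'minskii (1981). The coverage property of flat-prior sets in change point problems is discussed by Siegmund (1988).

Section \ref{sec2} contains the limit theorem and the optimality results. Section \ref{sec3} deals with the nuisance parameters, Section \ref{sec4} gives examples, and the proofs are in Section \ref{sec5}.

\section{Main Results}\label{sec2}
Let $A=aa^\TT$, and write $f_{i-1}$ for the value of a function $f$ at $x=\Xs$. By $R(c)$ we mean any quantity bounded by $Cc(1+|x|)^C$, with $C$ independent of $x$, $n$ and the parameters. Our conditions on the model are the following.
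\begin{enumerate}
\item[\textbf{[C1]}] $a$ and $b$ are Lipschitz in $x$, uniformly in the parameter.
\item[\textbf{[C2]}] $\inf_{x,\alpha}\det A(x,\alpha)>0$.
\item[\textbf{[C3]}] The derivatives of $a$ and $b$ of order at most four in $x$ and at most four in the parameter are continuous and are $R(1)$.
\item[\textbf{[C4]}] For each constant parameter $\theta$ the diffusion has an invariant probability measure $\mu_\theta$, and $\sup_\theta\int|x|^\nu\dd\mu_\theta<\infty$ for all $\nu>0$.
\end{enumerate}
They follow from the standing assumptions of Tonaki et al. (2021). In particular, \textbf{[C4]} follows from their [C5] and the compactness of $\Theta$.

Put $k_*=[n\tau_*]$ and
\[
\langle\theta-\theta'\rangle=\bigl(\alpha-\alpha',\sqrt h(\beta-\beta')\bigr),\qquad \rho(\theta,\theta')=|\langle\theta-\theta'\rangle|,
\]
so that $\ve=\rho(\theta_1,\theta_2)$.
\begin{enumerate}
\item[\textbf{[S]}] $n\ve^2\to\infty$, and $\tau_*$ stays in a compact subset of $(0,1)$. Moreover,
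\[
\theta_r\to\theta_r^0=(\alpha_r^0,\beta_r^0),\qquad \ve^{-1}\langle\theta_1-\theta_2\rangle\to(e_\alpha,e_\beta),\qquad h/\ve^2\to\ell\in[0,\infty],\qquad n\tau_*-k_*\to\phi .
\]
\end{enumerate}
The four convergences can always be arranged by passing to a subsequence. We write $\mu_r=\mu_{\theta_r^0}$.

\subsection{The estimators}
Let $Z_i=h^{-1/2}(X_{t_i}-\Xs)$. Let $m^*(x,\theta)$ and $V^*(x,\theta)$ be the mean and covariance of $Z_1$ when $X_0=x$ and the parameter is constantly $\theta$. We use working moments $m(x,\theta)$ and $V(x,\theta)$, which depend on $h$, are twice continuously differentiable in $\theta$, and satisfy the following condition.
\begin{enumerate}
\item[\textbf{[M]}] $V$ is symmetric positive definite, $V^{-1}=R(1)$, and for $j=0,1,2$,
\[
\partial_\theta^j(m-\sqrt h\,b)=R(h^{3/2}),\qquad \partial_\theta^j(V-A)=R(h).
\]
Moreover, $|m-m^*|+|V-V^*|=R(\kappa)$ for some $\kappa=o(\ve)$.
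\end{enumerate}
By Lemma \ref{lem1}, the choice $(m^*,V^*)$ always satisfies \textbf{[M]}. The Euler choice $(\sqrt h\,b,A)$ satisfies it if $h=o(\ve)$, which follows from \textbf{[S]} when $nh^2$ is bounded. Define
\begin{align*}
g_i(\theta)&=-\tfrac12(Z_i-m_{i-1}(\theta))^\TT V_{i-1}^{-1}(\theta)(Z_i-m_{i-1}(\theta))-\tfrac12\log\det V_{i-1}(\theta),\\
L_n(k;\theta,\theta')&=\sum_{i=1}^k g_i(\theta)+\sum_{i=k+1}^n g_i(\theta').
\end{align*}
We need $\Theta$-valued preliminary estimators with the following property. They are constructed in Section \ref{sec3}.
\begin{enumerate}
\item[\textbf{[P]}] $\rho(\hat\theta_r,\theta_r)=o_p(\ve)$ for $r=1,2$.
\end{enumerate}
Estimators with the usual rates $\sqrt n$ for $\alpha_r$ and $\sqrt T$ for $\beta_r$ satisfy \textbf{[P]}. On $\{0,\dots,n\}$ set
\[
\hat k=\argmax_k L_n(k;\hat\theta_1,\hat\theta_2),\qquad
\hat\pi(k)\propto\exp L_n(k;\hat\theta_1,\hat\theta_2),\qquad
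\bar k=\sum_k k\hat\pi(k),
\]
where $\hat\pi$ has total mass one. The estimators of $\tau_*$ are $\hat\tau=\hat k/n$ and $\bar\tau=\bar k/n$.

\subsection{Limit distributions}
Under \textbf{[S]} exactly one of four cases occurs.
\begin{center}
\begin{tabular}{llll}\hline
&Definition&Size of the change&Scale $\lambda$\\\hline
Case 1 (averaged)&$\ell=\infty$&$|\Delta\alpha|/\sqrt h+|\Delta\beta|\to0$&$\ve^2$\\
Case 2 (critical)&$0<\ell<\infty$&$|\Delta\alpha|/\sqrt h+|\Delta\beta|\asymp1$&$\ve^2$\\
Case 3 (frozen)&$\ell=0$, $\ve\to0$&$\sqrt h\ll|\Delta\alpha|\ll1$&$\ve^2$\\
Case 4 (lattice)&$\lim\ve>0$&$|\Delta\alpha|\asymp1$&$1$\\\hline
\end{tabular}
\end{center}
In Cases 1--3 we have $\alpha_1^0=\alpha_2^0=:\alpha^0$. With $a=a(x,\alpha^0)$, define
\begin{gather*}
u(x)=a^{-1}\int_0^1\partial_\beta b\bigl(x,\beta_2^0+s(\beta_1^0-\beta_2^0)\bigr)e_\beta\,\dd s,\qquad
U(x)=a^{-1}\,\partial_\alpha A(x,\alpha^0)[e_\alpha]\,(a^{-1})^\TT,\\
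\JJ(x)=|u(x)|^2+\tfrac12\tr U(x)^2,
\end{gather*}
where $\partial_\alpha A[e]$ is the derivative in the direction $e$. Let $\mathcal W$ be a two-sided real Wiener process, independent of everything else. The limit field $\LL$ is defined as follows.

\noindent\textbf{Case 1.} With $J=\int\JJ\dd\mu_1$, let $\LL(v)=\sqrt J\,\mathcal W(v)-J|v|/2$ for $v\in\RR$.

\noindent\textbf{Cases 2 and 3.} Let $(\xi_v)_{v\in\RR}$ solve
\[
\dd\xi_v=\ell\, b(\xi_v,\beta^0(v))\dd v+\sqrt\ell\,a(\xi_v,\alpha^0)\dd W_v,
\]
where $\beta^0(v)=\beta_1^0$ for $v<0$ and $\beta^0(v)=\beta_2^0$ for $v\ge0$. We take $\xi$ stationary with law $\mu_1$ on $(-\infty,0]$, and the increments of $W$ independent of the past. Let
\begin{equation}\label{Lcrit}
\LL(v)=\int_0^v u(\xi_s)\cdot\dd W_s+\int_0^v\sqrt{\tfrac12\tr U(\xi_s)^2}\,\dd\mathcal W(s)-\frac12\left|\int_0^v\JJ(\xi_s)\dd s\right|.
\end{equation}
For $v<0$, $\int_0^v$ means minus the forward It\^o integral over $[v,0]$. In Case 3, $\xi$ is constant and $u=0$.

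\noindent\textbf{Case 4.} Let $\xi_0\sim\mu_1$ and $A_r=A(\xi_0,\alpha_r^0)$. Given $\xi_0$, let $N_i$, $i\in\mathbb Z$, be independent centred Gaussian vectors. Their covariance is $A_1$ for $i\le0$, $\phi A_1+(1-\phi)A_2$ for $i=1$, and $A_2$ for $i\ge2$. Define $\LL$ on $\mathbb Z$ by $\LL(0)=0$ and
\[
\LL(i)-\LL(i-1)=\tfrac12N_i^\TT(A_2^{-1}-A_1^{-1})N_i+\tfrac12\log\det(A_1^{-1}A_2).
\]
In this case $\dd v$ denotes counting measure.

The non-degeneracy condition is the following.
\begin{enumerate}
\item[\textbf{[N]}] In Cases 1 and 2, $\JJ\not\equiv0$. In Case 3, $\JJ>0$ $\mu_1$-a.e. In Case 4, $A(\cdot,\alpha_1^0)\ne A(\cdot,\alpha_2^0)$ $\mu_1$-a.e.
\end{enumerate}

\begin{thm}\label{th1}
Assume \textbf{[C1]}--\textbf{[C4]}, \textbf{[S]}, \textbf{[M]}, \textbf{[P]} and \textbf{[N]}. Almost surely, $\LL$ has a unique maximizer $\hat v$, and $\Pi(\dd v)=e^{\LL(v)}\dd v/\int e^{\LL}$ is a probability measure with finite variance. Let $\bar v$ be its mean. Then
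\[
\lambda(\hat k-k_*)\dto\hat v,\qquad \lambda(\bar k-k_*)\dto\bar v,
\]
and the image of $\hat\pi$ under $k\mapsto\lambda(k-k_*)$ converges in law to $\Pi$, for the weak topology. In particular, $n\ve^2(\hat\tau-\tau_*)\dto\hat v$ in Cases 1--3, and $n(\hat\tau-\tau_*)\dto\hat v-\phi$ in Case 4.
\end{thm}

The estimators of Tonaki et al. (2021) have the form $\hat k$. When $\Delta\beta=0$ they use $m=0$ and $V=A$; there we read \textbf{[P]} with $\hat\beta_1=\hat\beta_2=\beta_1$. When $\Delta\alpha=0$ they use the Euler moments and $\hat\alpha_1=\hat\alpha_2$.

\begin{cor}\label{cor1}
Assume \textbf{[C1]}--\textbf{[C4]}, \textbf{[S]}, \textbf{[P]}, \textbf{[N]} and $h=o(\ve)$. Then both estimators of Tonaki et al. (2021) satisfy $\lambda(\hat k-k_*)\dto\hat v$.
\end{cor}

\begin{rmk}
Theorems 1 and 3 of that paper fall under Case 1, and their Theorems 2 and 4 under Cases 4 and 2. Their uniform laws of large numbers and their boundedness conditions are not needed. For a fixed drift change it is enough that $b(\cdot,\beta_1)\not\equiv b(\cdot,\beta_2)$. With $\psi=a^{-1}(b(\cdot,\beta_1)-b(\cdot,\beta_2))$, rescaling time in \eqref{Lcrit} gives
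\begin{equation}\label{drift}
T(\hat\tau-\tau_*)\dto\argmax_{t\in\RR}\left\{\int_0^t\psi(\tilde X_s)\cdot\dd W_s-\frac12\left|\int_0^t|\psi(\tilde X_s)|^2\dd s\right|\right\}.
\end{equation}
Here $\tilde X$ is driven by $W$, is stationary under $\theta_1$ up to time $0$, and follows $\theta_2$ afterwards.
\end{rmk}

\begin{rmk}\label{rmk2}
Let $\hat\eta$ and $\bar\eta$ be the variables $\hat v$ and $\bar v$ for the field $\mathcal W(v)-|v|/2$, taken independent of $\xi$. For a shrinking change in $\alpha$ alone, $\hat v$ has the law of
\[
\hat\eta/J\ \text{ (Case 1)},\qquad \text{the solution $v$ of }\int_0^v\JJ(\xi_s)\dd s=\hat\eta\ \text{ (Case 2)},\qquad \hat\eta/\JJ(\xi_0)\ \text{ (Case 3)}.
\]
The middle law connects the limit of Tonaki et al. (2021) with a mixed limit of the type found by Iacus and Yoshida (2012) for fixed $T$. The three laws agree if $\JJ$ is constant.
\end{rmk}

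\subsection{Optimality}
Let $P_k$ and $\EE_k$ refer to the data when the change occurs at time $t_k$; accordingly we take $\phi=0$. Fix integers $k_n$ with $k_n/n$ in a compact subset of $(0,1)$, and let $\mathcal N_n(K)=\{k:\lambda|k-k_n|\le K\}$. Below, $\check k$ is an arbitrary sequence of estimators. It may use the true values $\theta_1,\theta_2$ and the exact transition densities.

\begin{thm}\label{th2}
Assume \textbf{[C1]}--\textbf{[C4]}.
\begin{enumerate}
\item[(i)] Under \textbf{[S]} and \textbf{[N]},
\[
\lim_{M\to\infty}\lim_{K\to\infty}\liminf_{n\to\infty}\max_{k\in\mathcal N_n(K)}\EE_k\bigl[\lambda^2(\check k-k)^2\wedge M\bigr]\ge\EE[\bar v^2].
\]
Equality holds for $\bar k$, also with $\limsup$, if \textbf{[M]} holds and \textbf{[P]} holds along every sequence of change points in these windows.
\item[(ii)] If \textbf{[S]} holds and \textbf{[N]} fails, there is $p_0>0$ such that for every $\check k$ and every $M$,
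\[
\lim_{K\to\infty}\liminf_{n\to\infty}\max_{k\in\mathcal N_n(K)}P_k\bigl(\lambda|\check k-k|>M\bigr)\ge p_0.
\]
\item[(iii)] If $\liminf n\ve^2<\infty$, no $\check k/n$ is consistent for $k/n$ uniformly over $k/n\in[1/4,3/4]$.
\end{enumerate}
\end{thm}

It is known that $\EE\hat\eta^2=26$ (Ibragimov and Has'minskii, 1981) and $\EE\bar\eta^2=16\zeta(3)\approx19.23$ (Rubin and Song, 1995). So the bound in (i) equals $16\zeta(3)/J^2$ in Case 1, and $16\zeta(3)\int\JJ^{-2}\dd\mu_1$ in Case 3. When it is finite, the risk of $\hat k$ in these cases is larger by the factor $26/(16\zeta(3))\approx1.35$.

A confidence interval can be formed without deciding which case holds.

\begin{cor}\label{cor2}
Under the assumptions of Theorem \ref{th1}, let $\gamma\in(0,1)$ and
\[
\mathcal C_n=\{k:\hat\pi([0,k])\ge\gamma/2,\ \hat\pi([k,n])\ge\gamma/2\}.
\]
Then $P(k_*\in\mathcal C_n)\to1-\gamma$ in Cases 1--3. In Case 4 with $\phi=0$, $\liminf P(k_*\in\mathcal C_n)\ge1-\gamma$.
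\end{cor}

\begin{rmk}
In Cases 1--3 the limit laws do not depend on $\phi$, so $\bar k$ has the same asymptotic risk at change points off the grid. In Case 4, Theorem \ref{th1} covers such points, but we do not determine the minimax constant for them. Change points that approach the ends of the sample, and changes of $\alpha$ and $\beta$ at different times, are not treated.
\end{rmk}

\section{Estimation of the nuisance parameters}\label{sec3}
We use the usual identifiability condition.
\begin{enumerate}
\item[\textbf{[I]}] The maps $\alpha\mapsto A(\cdot,\alpha)$ and $\beta\mapsto b(\cdot,\beta)$ are injective. At every point of $\Theta$, none of their derivatives in a non-zero direction vanishes identically in $x$.
\end{enumerate}
It implies \textbf{[N]} in Cases 1 and 2. It does so in all cases if $A$ and $\partial_\alpha A$ are real analytic in $x$, because $\mu_1$ has a density. Let $(\tilde k,\hat\theta_1,\hat\theta_2)$ maximize
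\begin{equation}\label{pilot}
L_n(k;\theta,\theta')-\Bigl(\frac nk\Bigr)^2-\Bigl(\frac n{n-k}\Bigr)^2
\quad\text{over }\theta,\theta'\in\Theta,\quad k\wedge(n-k)\ge n/\sqrt T .
\end{equation}

\begin{thm}\label{th3}
Under \textbf{[C1]}--\textbf{[C4]}, \textbf{[S]}, \textbf{[M]} and \textbf{[I]}, these estimators satisfy \textbf{[P]}.
\end{thm}

The penalty prevents overfitting on short end segments. With \eqref{pilot} and $(m^*,V^*)$, the procedure uses no knowledge of $\tau_*$, of the size of the change, or of which parameter changes. It works for all $h\to0$ with $nh\to\infty$. The moments $(m^*,V^*)$ are explicit in affine models and must otherwise be computed numerically.

\section{Examples}\label{sec4}
\subsection{Ornstein-Uhlenbeck process}
Let $\dd X_t=-\beta(X_t-\gamma)\dd t+\alpha\dd W_t$, with $\alpha$ and $\beta$ bounded away from zero. Conditions \textbf{[C1]}--\textbf{[C4]} and \textbf{[I]} hold, \textbf{[N]} holds in every case, and
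\[
m^*=h^{-1/2}(e^{-\beta h}-1)(x-\gamma),\qquad V^*=\alpha^2(1-e^{-2\beta h})/(2\beta h).
\]
For a fixed change in $\gamma$, \eqref{drift} becomes $T(\hat\tau-\tau_*)\dto\alpha^2\beta^{-2}(\gamma_1-\gamma_2)^{-2}\hat\eta$. For a fixed change in $\beta$, it holds with $\psi(x)=(\beta_2-\beta_1)(x-\gamma)/\alpha$. This function has a zero and is unbounded, so Theorem 4 of Tonaki et al. (2021) does not apply. For a fixed change in $\alpha$, the rate is $n$ and $\LL$ is a random walk whose steps are affine in $\chi^2_1$ variables. Their Theorem 2 does not cover this model either.

\subsection{State-dependent information}
Let $\dd X_t=-\beta X_t\dd t+\{1+\alpha(2+\sin X_t)\}^{1/2}\dd W_t$, with $\alpha,\beta\in[1,2]$. For a shrinking change in $\alpha$ alone,
\[
\JJ(x)=\frac12\left(\frac{2+\sin x}{1+\alpha^0(2+\sin x)}\right)^2 .
\]
If $|\Delta\alpha|\gg\sqrt h$, Remark \ref{rmk2} and Jensen's inequality give $\EE\hat v^2=26\int\JJ^{-2}\dd\mu_1>26/J^2$. Hence the limit $\hat\eta/J$ is false in this range, and the condition $h/|\Delta\alpha|^2\to\infty$ cannot simply be deleted from the earlier theorem.

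\section{Proofs}\label{sec5}
We assume \textbf{[C1]}--\textbf{[C4]} and $h\le1$ throughout. We write $\EE_{i-1}$ for conditional expectation given the past at time $t_{i-1}$. It is always taken at fixed parameter values, before estimators are substituted. Let $\|\cdot\|_{\rm TV}$ be the supremum over events, and let $P_t^\theta$ be the transition kernel for the constant parameter $\theta$. With $\nabla^h=(\partial_\alpha,h^{-1/2}\partial_\beta)$, any smooth $F$ satisfies
\begin{equation}\label{ftc}
F(\theta)-F(\theta')=\int_0^1\nabla^hF(\theta'+s(\theta-\theta'))\,\dd s\cdot\langle\theta-\theta'\rangle .
\end{equation}

\subsection{The transition law}
For a unit vector $e=(e',e'')\in\RR^p\times\RR^q$, put $\dot b=\partial_\beta b\,e''$, $\dot a=\partial_\alpha a[e']$, $\dot A=\partial_\alpha A[e']$, and
\[
G_{\theta,e}(x,z)=z^\TT A^{-1}\dot b+\tfrac12z^\TT A^{-1}\dot AA^{-1}z-\tfrac12\tr(A^{-1}\dot A).
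\]

\begin{lem}\label{lem1}
\begin{enumerate}
\item[(a)] For small $h$, $(m^*,V^*)$ satisfies \textbf{[M]} with $\kappa=0$. The Euler moments differ from it by $R(h)$.
\item[(b)] Under $P_h^\theta(x,\cdot)$, the variable $h^{-1/2}(X_h-x)$ has a density $p_\theta=p_\theta(x,\cdot)$. For $\theta\ne\theta'$ let $\rho=\rho(\theta,\theta')$, $e=\langle\theta-\theta'\rangle/\rho$ and $\bar G=\int_0^1G_{\theta'+s(\theta-\theta'),e}\dd s$. Then, in $L^2(\dd z)$,
\[
\|\sqrt{p_\theta}-\sqrt{p_{\theta'}}\|=R(\rho),\qquad
\bigl\|\sqrt{p_\theta}-\sqrt{p_{\theta'}}-\tfrac\rho2\bar G\sqrt{p_{\theta'}}\bigr\|=R(\rho\sqrt h+\rho^{3/2}).
\]
\item[(c)] As $h\to0$, $p_\theta(x,\cdot)$ converges in $L^1$ to the $N(0,A(x,\alpha))$ density, uniformly in $\theta$ and locally uniformly in $x$.
\item[(d)] The map $(x,\theta)\mapsto P_1^\theta(x,\cdot)$ is continuous in total variation.
\end{enumerate}
\end{lem}

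\begin{proof}
For $s\in[0,1]$ let $\mathsf Z_s=h^{-1/2}(X_{hs}-x)$, $B_s=h^{-1/2}W_{hs}$, $a_s=a(X_{hs},\alpha)$, $Y_s=\partial_xX_{hs}$ and $\dot{\mathsf Z}_s=e\cdot\nabla^h\mathsf Z_s$. Write $a^j$ for the columns of $a$, and evaluate coefficients at $X_{hs}$. Then
\begin{align*}
\dd\mathsf Z&=\sqrt h\,b\,\dd s+a\,\dd B,\qquad
\dd Y=h\,\partial_xb\,Y\dd s+\sqrt h\sum_j\partial_xa^j\,Y\dd B^j,\\
\dd\dot{\mathsf Z}&=(\dot b+h\,\partial_xb\,\dot{\mathsf Z})\dd s+\sum_j(\dot a^j+\sqrt h\,\partial_xa^j\,\dot{\mathsf Z})\dd B^j .
\end{align*}
The Malliavin derivative with respect to $B$ is $D_s\mathsf Z_1=Y_1Y_s^{-1}a_s$; see Nualart (2006, Chapter 2). The first $x$-derivatives of $a$ and $b$ are bounded, the other derivatives are $R(1)$, and $a^{-1}=R(1)$ by \textbf{[C2]}. Apply the Burkholder and Gronwall inequalities to these equations, to the equation for $Y^{-1}$, and to their Malliavin derivatives. In each Sobolev norm $\|\cdot\|_{1,\nu}$, uniformly in $s$, this gives $\|\mathsf Z_s\|=R(1)$ and
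\begin{equation}\label{mall}
\|Y_s^{\pm1}-I_d\|+\|a_s^{\pm1}-a(x)^{\pm1}\|+\|\mathsf Z_1-a(x)B_1\|+\|\dot{\mathsf Z}_1-\dot b(x)-\dot a(x)B_1\|=R(\sqrt h).
\end{equation}

(a) Let $\mathcal A_\theta$ be the generator. For $f(y)=y-x$ and $f(y)=(y-x)(y-x)^\TT$, It\^o's formula gives
\[
\EE f(X_h)=h\mathcal A_\theta f(x)+\int_0^h(h-s)\EE\bigl[\mathcal A_\theta^2f(X_s)\bigr]\dd s .
\]
By \textbf{[C3]}, the last expectation and its first two $\theta$-derivatives are $R(1)$, because the $\theta$-derivatives of $X_s$ have moments $R(1)$. This proves the expansions in \textbf{[M]}. The Clark--Ocone formula gives
\[
\mathsf Z_1-\EE\mathsf Z_1=\int_0^1\EE[Y_1Y_s^{-1}\mid B_t,\,t\le s]\,a_s\dd B_s .
\]
The conditional expectation is $I_d+O(h)$ uniformly, since $\partial_xb$ is bounded. For small $h$, Jensen's inequality therefore bounds the least eigenvalue of $V^*$ below by $(4\sup_s\EE|A^{-1}(X_{hs},\alpha)|)^{-1}$. Hence $(V^*)^{-1}=R(1)$.

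For the remaining parts, take a random vector $F$ with all norms $\|F\|_{1,\nu}$ finite, and put $H_s=a_s^{-1}Y_sY_1^{-1}F$. Then $\int_0^1D_s\mathsf Z_1H_s\dd s=F$. By duality, for $\varphi\in C_b^1$,
\begin{equation}\label{ibp}
\EE[\nabla\varphi(\mathsf Z_1)\cdot F]=\EE[\varphi(\mathsf Z_1)\boldsymbol\delta(H)],\qquad
\|\boldsymbol\delta(H)\|_{L^2}\le C\sup_s\|H_s\|_{1,2},
\end{equation}
where $\boldsymbol\delta$ is the Skorokhod integral.

(c) Taking $F$ constant shows that $\mathsf Z_1$ has a density whose gradient is a measure of total mass $R(1)$. For bounded $x$ these densities are also tight, so they form a relatively compact set in $L^1$. Their limits are identified by \eqref{mall}.

(d) Take $h=1$, and take for $F$ the columns of $Y_1$ and of $\partial_\theta X_1$. The derivatives of $P_1^\theta\varphi(x)$ in $(x,\theta)$ are then $R(\|\varphi\|_\infty)$.

(b) Take $F=\dot{\mathsf Z}_1$. By \eqref{mall} and \eqref{ibp}, up to errors $R(\sqrt h)$ in $L^2$,
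\[
\boldsymbol\delta(H)\approx\boldsymbol\delta\bigl(a^{-1}(\dot b+\dot aB_1)\bigr)
=B_1^\TT a^{-1}\dot b+B_1^\TT a^{-1}\dot aB_1-\tr(a^{-1}\dot a)\approx G_{\theta,e}(x,\mathsf Z_1),
\]
with coefficients evaluated at $x$. Let $q_s$, $G_s$ and $\mathcal S_s(z)$ denote the density, the polynomial $G$ and $\EE[\boldsymbol\delta(H)\mid\mathsf Z_1=z]$ at the parameter $\theta'+s(\theta-\theta')$. Then $\|(\mathcal S_s-G_s)\sqrt{q_s}\|=R(\sqrt h)$.

By \eqref{ibp}, $q_t-q_0=\rho\int_0^t\mathcal S_sq_s\dd s$. Apply the chain rule to $\sqrt{q_s+c}$ and let $c\downarrow0$. Dominated convergence gives
\[
\sqrt{q_t}-\sqrt{q_0}=\frac\rho2\int_0^t\mathcal S_s\sqrt{q_s}\,\dd s .
\]
This proves the first bound. The second follows from it and from
\[
\|G_s(\sqrt{q_s}-\sqrt{q_0})\|^2\le\|G_s^2(\sqrt{q_s}+\sqrt{q_0})\|\,\|\sqrt{q_s}-\sqrt{q_0}\|=R(\rho).\qedhere
\]
\end{proof}

\subsection{Ergodic estimates}
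Put $t_*=\tau_*T$.

\begin{lem}\label{lem2}
\begin{enumerate}
\item[(a)] The measure $\mu_\theta$ is unique, has a density and full support, and is continuous in $\theta$ in total variation. As $t\to\infty$, $\|P_t^\theta(x,\cdot)-\mu_\theta\|_{\rm TV}\to0$, uniformly in $\theta$ and locally uniformly in $x$.
\item[(b)] Suppose $t_*\to\infty$ and let $\delta>0$. For large $n$ there are stopping times $\sigma_n$ such that $P(\sigma_n<\infty)\le\delta$ and $\sup_{n,t}\EE[|X_t|^\nu;\,t<\sigma_n]<\infty$ for all $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The kernel $P_1^\theta$ is strong Feller by Lemma \ref{lem1}(d). It charges every open set by the support theorem, since $a$ is invertible. Hence the laws $P_2^\theta(x,\cdot)$, $x\in\RR^d$, are mutually equivalent (Da Prato and Zabczyk, 1996, Proposition 4.1.1). By Doob's theorem, such a chain has at most one invariant law, and if it has one, it converges to it in total variation from every starting point (Kulik and Scheutzow, 2015, Theorem 1).

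The identity $\mu_\theta=\mu_\theta P_1^\theta$ gives the density and the support. The family $(\mu_\theta)$ is tight by \textbf{[C4]}. If $\theta^{(j)}\to\theta$, the same identity and Lemma \ref{lem1}(d) show that each weak limit of $\mu_{\theta^{(j)}}$ is invariant for $P_1^\theta$, and that the convergence holds in total variation. So for integer $t$ the distance $\|P_t^\theta(x,\cdot)-\mu_\theta\|_{\rm TV}$ is continuous in $(x,\theta)$. It decreases to zero in $t$, and Dini's theorem applies.

(b) By (a), $X_{t_*}$ is tight. Hence there is $S\ge1$ such that, for large $n$, the laws of $X_S$ and $X_{t_*+S}$ are within $\delta/4$ of $\mu_{\theta_1}$ and $\mu_{\theta_2}$ respectively. Let $\varrho$ be the density of either law, and $\varrho'$ the corresponding invariant density. Then
\[
\int_{\{\varrho>2\varrho'\}}\varrho\le2\int(\varrho-\varrho')_+\le\delta/2 .
\]
Let $\sigma_n$ be the first of the times $S$ and $t_*+S$ at which $X$ lies in the corresponding set $\{\varrho>2\varrho'\}$, and let $\sigma_n=\infty$ if there is none. The law of $X_t$ restricted to $\{t<\sigma_n\}$ is at most $2\mu_{\theta_1}$ for $S\le t\le t_*$, and at most $2\mu_{\theta_2}$ for $t\ge t_*+S$. Gronwall's inequality handles the two remaining intervals, which have length $S$.
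\end{proof}

From now on, moment bounds for the $i$th term of a sum refer to that term multiplied by the predictable indicator $1\{t_{i-1}<\sigma_n\}$. Martingale differences keep their property under this operation. Since $\delta$ is arbitrary, conclusions in probability or in law are unaffected. In particular, we may treat all moments of $\Xs$ and $Z_i$ as bounded.

Assume \textbf{[S]}. Let $\mathcal I_1=\{1,\dots,k_*\}$ and $\mathcal I_2=\{k_*+1,\dots,n\}$. Call an interval of integers $I\subset\mathcal I_r$ \emph{anchored} if it contains an endpoint of $\mathcal I_r$. Examples are $I_j=\{k_*+1,\dots,k_*+j\}$ for $j>0$, and $I_j=\{k_*+j+1,\dots,k_*\}$ for $j<0$. We set $I_0=\emptyset$.

\begin{lem}\label{lem3}
Let $f_n=R(1)$ converge locally uniformly to a continuous function $f$. Write $f_n[I]=|I|^{-1}\sum_{i\in I}f_n(\Xs)$, where $I$ ranges over the anchored intervals in $\mathcal I_r$. Then $\max_I|f_n[I]|=O_p(1)$, and for all $\delta>0$,
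\[
\lim_{S\to\infty}\limsup_{n\to\infty}P\Bigl(\max_{I:\,h|I|\ge S}\Bigl|f_n[I]-\int f\dd\mu_r\Bigr|>\delta\Bigr)=0 .
\]
\end{lem}

\begin{proof}
First replace $X$ by the stationary diffusion with parameter $\theta_r$. The first claim follows from the maximal ergodic inequality, applied in either time direction.

For the second claim, fix $S'$ and cut the indices into blocks of length $[S'/h]$, starting from the anchor. Let $b_l$ and $c_l$ be the averages of $f_n-\int f\dd\mu_r$ and of its absolute value over the $l$th block. These are stationary sequences, and $\EE c_l^2\le C$. By Lemma \ref{lem2}(a), continuity of solutions in the parameter, and \textbf{[C4]},
\[
\EE|b_1|\to\omega(S'):=\EE\Bigl|\frac1{S'}\int_0^{S'}f(X_t^0)\dd t-\int f\dd\mu_r\Bigr|,
\]
where $X^0$ is stationary with parameter $\theta_r^0$. The ergodic theorem gives $\omega(S')\to0$ as $S'\to\infty$. If $I$ contains exactly $N$ complete blocks, the deviation in question is at most $N^{-1}\sum_{l\le N}|b_l|+c_{N+1}/N$. By the maximal inequality and Chebyshev's inequality, the upper limit of the probability is at most
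\[
2\omega(S')/\delta+C\delta^{-2}\sum_{N\ge S/S'-1}N^{-2}.
\]
Let $S\to\infty$ and then $S'\to\infty$.

Now consider $X$ itself. Its state at the start of each regime is tight. By Lemma \ref{lem2}(a), it can be coupled with the stationary process from a time $S_0$ after this start until the end of the regime. The probability of failure is as small as we wish if $S_0$ is large. Before the coupling time, the suprema of both processes are $O_p(1)$. So the replacement changes $f_n[I]$ by at most $O_p(1)\min\{1,(S_0+1)/(h|I|)\}$, and both claims carry over.
\end{proof}

\subsection{The contrast}
In this subsection we assume \textbf{[S]} and \textbf{[M]}. Since $|\theta-\theta'|\le\rho/\sqrt h$ with $\rho=\rho(\theta,\theta')$, we have
\begin{equation}\label{mV}
\begin{aligned}
m(x,\theta)-m(x,\theta')&=\sqrt h\{b(x,\beta)-b(x,\beta')\}+R(h\rho),\\
V(x,\theta)-V(x,\theta')&=A(x,\alpha)-A(x,\alpha')+R(\sqrt h\rho).
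\end{aligned}
\end{equation}
Let $\mathrm D(x;\theta,\theta')$ be the Kullback--Leibler divergence of $N(m,V)$ at $\theta$ from $N(m',V')$ at $\theta'$:
\[
2\mathrm D=\tr(V'^{-1}V-I_d)-\log\det(V'^{-1}V)+(m-m')^\TT V'^{-1}(m-m').
\]
Then $0\le\mathrm D=R(\rho^2)$. For $x$ in a compact set, $\mathrm D\ge c(|m-m'|^2+|V-V'|^2)$ with $c>0$.

Define $\KK_n^1=\ve^{-2}\mathrm D(\cdot;\theta_1,\theta_2)$ and $\KK_n^2=\ve^{-2}\mathrm D(\cdot;\theta_2,\theta_1)$. By \eqref{mV}, these are $R(1)$ and converge locally uniformly to continuous limits $\KK^r\ge0$. In Cases 1--3, $\KK^r=\JJ/2$. In Case 4, $\KK^r(x)>0$ exactly when $A(x,\alpha_1^0)\ne A(x,\alpha_2^0)$.

Let $\Gamma_i=\nabla^hg_i$. With $z=Z_i-m$, its components are
\[
(\nabla^hm)^\TT V^{-1}z+\tfrac12\tr\bigl[V^{-1}(\nabla^hV)V^{-1}(zz^\TT-V)\bigr].
\]
By \textbf{[M]}, $\Gamma_i$ and $\partial_\theta\Gamma_i$ are quadratic polynomials in $Z_i$ with coefficients $R_{i-1}(1)$. For $i\in\mathcal I_r$ with $i\ne k_*+1$, the conditional mean and covariance of $Z_i$ are $m^*$ and $V^*$ at $\theta_r$. Hence
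\begin{align}
\EE_{i-1}\Gamma_i(\theta)&=R_{i-1}\bigl(\rho(\theta,\theta_r)+\kappa\bigr),\label{comp1}\\
\EE_{i-1}[g_i(\theta)-g_i(\theta_r)]&=-\mathrm D_{i-1}(\theta_r,\theta)+R_{i-1}\bigl(\kappa\rho(\theta,\theta_r)\bigr).\label{comp2}
\end{align}
For the single index $i=k_*+1$, these formulas hold with additional errors $R_{i-1}(1)$ and $R_{i-1}(\rho(\theta,\theta_2))$ respectively.

\begin{lem}\label{lem4}
Let $\Gamma_i^\circ=\Gamma_i-\EE_{i-1}\Gamma_i$. With $I$ ranging over all intervals,
\[
\max_I\sup_\theta\Bigl|\sum_{i\in I}\Gamma_i^\circ(\theta)\Bigr|=O_p(\sqrt n),\qquad
\max_j\frac{\ve\sup_\theta|\sum_{i\in I_j}\Gamma_i^\circ(\theta)|}{(1+\ve^2|j|)^{2/3}}=O_p(1).
\]
\end{lem}

\begin{proof}
Fix $\nu>p+q+2$. Morrey's inequality gives $\sup_\Theta|F|^\nu\le C\int_\Theta(|F|^\nu+|\partial_\theta F|^\nu)$. Combine it with the Burkholder and Doob inequalities. For any block of $N$ consecutive indices, the $L^\nu$ norm of $\max_I\sup_\theta|\sum_I\Gamma_i^\circ|$, over its subintervals $I$, is then at most $C\sqrt N$. This proves the first claim. For the second, the range $2^{l-1}<\ve^2|j|\le2^l$ contributes at most $C2^{l/2-2l/3}$ in $L^\nu$. These bounds are summable over $l\geq1$, and the range $\ve^2|j|\le1$ contributes at most $C$.
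\end{proof}

Put $y_i=g_i(\theta_1)-g_i(\theta_2)$ and
\[
\LL_n(j)=L_n(k_*+j;\theta_1,\theta_2)-L_n(k_*;\theta_1,\theta_2)=\sgn(j)\sum_{i\in I_j}y_i .
\]
Define $\hat\LL_n$ in the same way from $\hat\theta_1,\hat\theta_2$.

\begin{lem}\label{lem5}
Under \textbf{[P]},
\begin{equation}\label{plug}
\max_j\frac{|\hat\LL_n(j)-\LL_n(j)|}{1+\ve^2|j|}\pto0 .
\end{equation}
Under \textbf{[N]}, for every $\delta>0$ there are $c,M>0$ such that
\begin{equation}\label{tail}
\liminf_nP\bigl(\LL_n(j)\le-c\lambda|j|\ \text{ whenever }\lambda|j|\ge M\bigr)\ge1-\delta .
\end{equation}
Under both conditions, \eqref{tail} also holds for $\hat\LL_n$.
\end{lem}

\begin{proof}
Apply \eqref{ftc} to $g_i(\hat\theta_r)-g_i(\theta_r)$, and split $\Gamma_i$ into $\Gamma_i^\circ$ and its conditional mean. By Lemma \ref{lem4}, the first part contributes $o_p(1)(1+\ve^2|j|)^{2/3}$. The segment from $\theta_r$ to $\hat\theta_r$ is within $\rho$-distance $O_p(\ve)$ of both $\theta_1$ and $\theta_2$. So by \eqref{comp1} and Lemma \ref{lem3}, the second part contributes $o_p(\ve)O_p(\ve)|j|+o_p(1)$. All bounds are uniform in $j$, which proves \eqref{plug}.

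Similarly, \eqref{comp2} and Lemmas \ref{lem3} and \ref{lem4} give, uniformly in $j\neq0$,
\[
\LL_n(j)\le O_p(1)(1+\ve^2|j|)^{2/3}+o_p(1)\,\ve^2|j|-\ve^2|j|\,\KK_n^r[I_j],
\]
where $r=1$ for $j<0$ and $r=2$ for $j>0$. Since $\lambda\asymp\ve^2$, it remains to bound $\KK_n^r[I_j]$ below by a positive constant, with probability close to one, for all $j$ with $\ve^2|j|\ge M$.

By \textbf{[N]} and the full support of $\mu_r$, we have $\int\KK^r\dd\mu_r>0$. Lemma \ref{lem3} thus gives the bound for $h|j|\ge S$, if $S$ is large. In Cases 1 and 2 this is enough, because $h/\ve^2$ is bounded below.

In Cases 3 and 4, $X_{t_{k_*}}$ converges in law to $\mu_1$, and $\KK^r>0$ $\mu_1$-a.e. The oscillation of $X$ on $[t_{k_*}-s,t_{k_*}+s]$ tends to zero in probability as $s\to0$, uniformly in $n$. So there are $s,c'>0$ such that, with probability close to one, $\KK_n^r(X_t)\ge c'$ on this interval. Since $\KK_n^r\ge0$, it follows that $\KK_n^r[I_j]\ge c'\min\{1,s/(2S)\}$ for $h|j|\le S$. This proves \eqref{tail}. The last claim follows from \eqref{plug}.
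\end{proof}

\begin{lem}\label{lem6}
For each $K$, $\LL_n([v/\lambda])$ converges in law to $\LL(v)$ on $|v|\le K$. The convergence is in the Skorokhod space in Cases 1--3, and for integer $v$ in Case 4. Condition \textbf{[N]} is not needed.
\end{lem}

\begin{proof}
In Case 4 only finitely many indices are involved. For them, $\Xs$ differs by $o_p(1)$ from the state at the left end of the window. That state converges in law to $\mu_1$ and is independent of the later increments of $W$. Freezing the coefficients there shows that the $Z_i$ converge jointly with it to the $N_i$ and $\xi_0$. Since $m=R(\sqrt h)$ and $V=A+R(h)$, the claim follows.

In Cases 1--3, let $w_i=h^{-1/2}(W_{t_i}-W_{t_{i-1}})$ and
\[
s_i=u_{i-1}\cdot w_i+\tfrac12(w_i^\TT U_{i-1}w_i-\tr U_{i-1}).
\]
Then $\EE_{i-1}s_i=0$, $\EE_{i-1}s_i^2=\JJ_{i-1}$ and $\EE_{i-1}s_i^4=R_{i-1}(1)$. Write $m_r,V_r$ for the working moments at $(\Xs,\theta_r)$, and let $z=Z_i-m_2$. Up to a predictable term,
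\[
y_i=(m_1-m_2)^\TT V_1^{-1}z+\tfrac12z^\TT V_2^{-1}(V_1-V_2)V_1^{-1}z .
\]
By \eqref{mV}, $\ve^{-1}(m_1-m_2)\to au$ and $\ve^{-1}(V_1-V_2)\to aUa^\TT$, locally uniformly and with bounds $R(1)$. Also $z-a_{i-1}(\alpha^0)w_i\to0$ in every $L^\nu$, uniformly in $i$. Hence
\[
\max_i\EE\bigl[\{\ve^{-1}(y_i-\EE_{i-1}y_i)-s_i\}^2\bigr]\to0 .
\]
Use Doob's inequality for these martingale differences, and \eqref{comp2} for the conditional means. Uniformly in $\ve^2|j|\le K$, we obtain
\begin{equation}\label{local}
\LL_n(j)=\sgn(j)\,\ve\sum_{i\in I_j}s_i-\frac{\ve^2}2\sum_{i\in I_j}\JJ_{i-1}+o_p(1).
\end{equation}

\emph{Case 1.} For $j=[v/\ve^2]$ with $v\ne0$ we have $h|j|\to\infty$. By Lemma \ref{lem3}, $\ve^2\sum_{I_j}\JJ_{i-1}\pto J|v|$, and the convergence is uniform in $v$ by monotonicity. The sum of the conditional fourth moments of $\ve s_i$ over the window is $O_p(\ve^2)$. The martingale functional central limit theorem (Jacod and Shiryaev, 2003, Theorem VIII.3.33), started at the left end of the window, gives the claim.

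\emph{Cases 2 and 3.} Let $\ell_n=h/\ve^2$, and enlarge the window slightly so that it starts at a grid point. Put
\[
X_v^n=X_{t_{k_*}+\ell_nv},\qquad W_v^n=\ell_n^{-1/2}(W_{t_{k_*}+\ell_nv}-W_{t_{k_*}}).
\]
Each observation step has length $\ve^2$ in the variable $v$, and $W^n$ has increments $\ve w_i$. Let $B^n$ be the matrix random walk with increments $\ve(w_iw_i^\TT-I_d)$. The vectors $w_i$ are uncorrelated with the matrices $w_iw_i^\TT$. By Donsker's theorem, $(W^n,B^n)$ therefore converges to a pair $(W,B)$ of independent Wiener processes. The initial value of $X^n$ is independent of their increments, and its law converges to $\mu_1$ in total variation.

The process $X^n$ solves $\dd X^n=\ell_nb\,\dd v+\sqrt{\ell_n}\,a\,\dd W^n$, with the parameter switching at a point of $[0,\ve^2]$. By Gronwall's inequality, it is uniformly close in probability to the solution of the equation for $\xi$ with the same initial value and the same Wiener process. That solution is a fixed measurable function of a pair whose law converges in total variation. Hence $(X^n,W^n,B^n)\dto(\xi,W,B)$.

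The integrators are martingales with bounded expected quadratic variation. By Theorem 2.2 of Kurtz and Protter (1991), their stochastic integrals converge jointly with the integrands. So the right side of \eqref{local} converges to
\[
\int_0^vu(\xi_s)\cdot\dd W_s+\frac12\int_0^v\tr\bigl(U(\xi_s)\dd B_s\bigr)-\frac12\Bigl|\int_0^v\JJ(\xi_s)\dd s\Bigr| .
\]
Given $(\xi,W)$, the middle term is centred Gaussian with independent increments and variance rate $\frac12\tr U(\xi_s)^2$. This is the law of \eqref{Lcrit}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
By \eqref{tail}, Lemma \ref{lem6} and the portmanteau theorem, $\limsup_{|v|\to\infty}\LL(v)/|v|<0$ almost surely. Thus the maximum is attained, and $\Pi$ is well defined with finite variance.

We show that the maximizer is unique. In Case 4, given $\xi_0$, the steps are independent and have continuous laws by \textbf{[N]}, so there are no ties.

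In Cases 1--3, fix a rational $s$. On $[s,\infty)$ we have $\dd\LL=\dd\mathcal M\pm\frac12\dd\langle\mathcal M\rangle$, where $\mathcal M$ is a continuous local martingale. Here $\langle\mathcal M\rangle_\infty=\infty$, because $\LL\to-\infty$. Let $\sigma$ be the first time in $[s,\infty)$ at which $\LL$ equals $\sup_{v\le s}\LL(v)$. On $\{\sigma<\infty\}$, a time change bounds $\LL(\sigma+\cdot)-\LL(\sigma)$ below by $\tilde B(t)-t/2$, where $\tilde B$ is a Wiener process and $t$ runs through $[0,\infty)$. This takes positive values almost surely. So the maxima of $\LL$ over $(-\infty,s]$ and over $[s,\infty)$ differ almost surely, for every rational $s$. This proves uniqueness.

By \eqref{plug} and Lemma \ref{lem6}, $\hat\LL_n([\cdot/\lambda])$ converges to $\LL$ on compact sets. By \eqref{tail} for $\hat\LL_n$ and $\hat\LL_n(0)=0$, the sequence $\lambda(\hat k-k_*)$ is tight. The argmax continuous mapping theorem gives its limit. The same bound shows that
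\[
\lambda\sum_{\lambda|j|>K}(1+\lambda|j|)e^{\hat\LL_n(j)}
\]
tends to zero in probability as $n\to\infty$ and then $K\to\infty$. On $\lambda|j|\le K$, the sums that define $\hat\pi$ and $\bar k$ converge to the corresponding integrals of $e^\LL$. The remaining assertions follow.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
For $\Delta\alpha=0$ this is Theorem \ref{th1} with the Euler moments. For $\Delta\beta=0$, the summand with $m=0$ equals the Euler summand $g_i(\alpha,\beta_1)$ minus
\[
\chi_i(\alpha)=\sqrt h\,b_{i-1}^\TT A_{i-1}^{-1}(\alpha)Z_i-\tfrac h2b_{i-1}^\TT A_{i-1}^{-1}(\alpha)b_{i-1},
\]
where $b=b(\cdot,\beta_1)$. The proof of Lemma \ref{lem4} applies to $h^{-1/2}\partial_\alpha\chi_i$, and $\EE_{i-1}\partial_\alpha\chi_i=R_{i-1}(h)$. Since $\hat\alpha_1-\hat\alpha_2=O_p(\ve)$,
\[
\Bigl|\sum_{i\in I_j}\{\chi_i(\hat\alpha_1)-\chi_i(\hat\alpha_2)\}\Bigr|\le O_p(\sqrt h)(1+\ve^2|j|)^{2/3}+O_p(h\ve)|j|=o_p(1)(1+\ve^2|j|)
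\]
uniformly in $j$. So \eqref{plug} holds for this contrast too, and the proof of Theorem \ref{th1} applies.
\end{proof}

\subsection{The exact likelihood}
Let the change occur at $t_{k_*}$. Let $\Lambda_n(j)$ be the logarithm of the ratio of the densities of the data under $P_{k_*+j}$ and $P_{k_*}$.

\begin{lem}\label{lem7}
Under \textbf{[S]} and $P_{k_*}$, the conclusion of Lemma \ref{lem6} holds for $\Lambda_n$, with $\phi=0$.
\end{lem}

\begin{proof}
We compare $\Lambda_n$ with $\LL_n$ formed from $(m^*,V^*)$. Take $j>0$; for $j<0$, interchange $\theta_1$ and $\theta_2$. Then
\[
\Lambda_n(j)=2\sum_{i\in I_j}\log(1+\omega_i),\qquad \omega_i=\sqrt{p_{\theta_1}/p_{\theta_2}}(\Xs,Z_i)-1 .
\]
In Case 4, Lemma \ref{lem1}(c) shows that each of the finitely many terms is $y_i+o_p(1)$.

In Cases 1--3, apply Lemma \ref{lem1}(b) with $(\theta,\theta')=(\theta_1,\theta_2)$. We have $\bar G(\Xs,Z_i)-s_i\to0$ in $L^2$, uniformly in $i$. Hence $\EE(\omega_i-\ve s_i/2)^2=o(\ve^2)$, and
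\[
\EE_{i-1}\omega_i=-\tfrac12\|\sqrt{p_{\theta_1}}-\sqrt{p_{\theta_2}}\|^2=-\tfrac18\ve^2\JJ_{i-1}+o_{L^1}(\ve^2).
\]
By Doob's inequality and the bound on $\EE s_i^4$, uniformly in $\ve^2j\le K$,
\[
2\sum_{I_j}\omega_i=\ve\sum_{I_j}s_i-\frac{\ve^2}4\sum_{I_j}\JJ_{i-1}+o_p(1),\qquad
\sum_{I_j}\omega_i^2=\frac{\ve^2}4\sum_{I_j}\JJ_{i-1}+o_p(1),
\]
and $\max_{I_j}|\omega_i|\pto0$. Expanding the logarithm shows that $\Lambda_n$ satisfies \eqref{local}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Fix an integer $K$. Draw $\mathsf k$ uniformly from $\mathcal N_n(K)$ and the data from $P_{\mathsf k}$. Let $Q_n$ be the image of the exact posterior under $k\mapsto\lambda(k-\mathsf k)$. Lemma \ref{lem7} holds along every sequence of change points in the window. Therefore $Q_n\dto\Pi_K$, where
\[
\Pi_K(\dd v)\propto e^{\LL(v)}1\{|v+\mathsf z|\le K\}\dd v,
\]
and $\mathsf z$ is independent of $\LL$ and uniform on $[-K,K]$ (on its integers in Case 4). Under \textbf{[N]}, $\|\Pi_K-\Pi\|_{\rm TV}\pto0$ as $K\to\infty$.

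Let $w\ge0$ be a bounded Lipschitz loss, and put $\Psi_w(Q)=\inf_y\int w(y-v)Q(\dd v)$. This functional is bounded, weakly continuous and invariant under shifts. The maximal risk is at least the Bayes risk, so
\begin{equation}\label{bayes}
\liminf_n\max_{k\in\mathcal N_n(K)}\EE_kw\bigl(\lambda(\check k-k)\bigr)\ge\lim_n\EE\Psi_w(Q_n)=\EE\Psi_w(\Pi_K).
\end{equation}

(i) Given the data, $\mathsf k$ has the posterior as its law. So for each bounded continuous $\Phi$,
\[
\EE\Phi(Q_n)=\EE\int\Phi(Q_n(\cdot+v))\,Q_n(\dd v).
\]
Let $n\to\infty$ and then $K\to\infty$ to obtain
\begin{equation}\label{typical}
\EE\Phi(\Pi)=\EE\int\Phi(\Pi(\cdot+v))\,\Pi(\dd v).
\end{equation}
This is an equality of two laws on the space of probability measures, so it extends to all measurable $\Phi\ge0$. Taking $\Phi(Q)$ to be the squared mean of $Q$ gives $\EE\bar v^2=\EE\operatorname{Var}(\Pi)$.

Now take $w_M(v)=v^2\wedge M$ in \eqref{bayes} and let $K\to\infty$. The lower bound becomes $\EE\Psi_{w_M}(\Pi)$. As $M\to\infty$, $\Psi_{w_M}(\Pi)$ increases to $\operatorname{Var}(\Pi)$. Indeed, it never exceeds $\operatorname{Var}(\Pi)$, so near-minimizers $y$ remain bounded, and Fatou's lemma applies along a convergent subsequence. Monotone convergence proves the inequality.

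For $\bar k$, Theorem \ref{th1} applies along every subsequence of change points in the window. So the maximal risk converges to $\EE w_M(\bar v)$, which increases to $\EE\bar v^2$.

(ii) If \textbf{[N]} fails, then $\LL\equiv0$ with some probability $p_0>0$. On this event, $\Pi_K$ is uniform on an interval of length $2K$. Apply \eqref{bayes} with $w(v)=(|v|-M)_+\wedge1$, and note that $\Psi_w(\Pi_K)\to1$ on this event.

(iii) Pass to a subsequence on which $n\ve^2$ is bounded. Let $k_*=[n/2]$ and $j=[\delta n]$. By Lemma \ref{lem1}(b), $|\EE_{i-1}\omega_i|+\EE_{i-1}\omega_i^2=R_{i-1}(\ve^2)$. By Lemma \ref{lem2}(b), both $\sum_{I_j}\omega_i$ and $\sum_{I_j}\omega_i^2$ tend to zero in probability as $n\to\infty$ and then $\delta\to0$. So does $\Lambda_n(j)$. For some fixed $\delta\in(0,1/4)$ and all large $n$, therefore,
\[
\|P_{k_*}-P_{k_*+j}\|_{\rm TV}=\EE_{k_*}(1-e^{\Lambda_n(j)})_+\le1/2 .
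\]
A uniformly consistent estimator would distinguish these two laws with error probabilities tending to zero, which is impossible.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
By \eqref{typical}, for $t\in(0,1)$,
\[
P\bigl(\Pi((-\infty,0])\le t\bigr)=\EE\,\Pi\{v:\Pi((-\infty,v])\le t\}\le t .
\]
Equality holds in Cases 1--3, where $\Pi$ has no atoms. The same is true for $\Pi([0,\infty))$. By Theorem \ref{th1}, $\hat\pi([0,k_*])$ and $\hat\pi([k_*,n])$ converge in law to these two variables. The events that they are smaller than $\gamma/2$ are disjoint, and their union is $\{k_*\notin\mathcal C_n\}$. The portmanteau theorem completes the proof.
\end{proof}

\subsection{The preliminary estimators}
\begin{proof}[\bf Proof of Theorem \ref{th3}]
We first show that, for some $c>0$ and with probability tending to one,
\begin{equation}\label{coerc}
\sum_{i\in I}\mathrm D_{i-1}(\theta_r,\theta)\ge c|I|\rho(\theta,\theta_r)^2
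\end{equation}
for all $\theta\in\Theta$ and all anchored $I\subset\mathcal I_r$ with $|I|\ge n/\sqrt T$.

Consider the functions $\{A(\cdot,\alpha)-A(\cdot,\alpha')\}/|\alpha-\alpha'|$, together with the derivatives of $A$ in unit directions, and the corresponding functions for $b$. They form compact families for locally uniform convergence. By \textbf{[I]}, no member vanishes identically. Hence there are finitely many balls and a constant $c_0>0$ such that each member has norm at least $c_0$ throughout one of the balls.

For given $\theta$, one of $|\alpha-\alpha_r|$ and $\sqrt h|\beta-\beta_r|$ is at least $\rho(\theta,\theta_r)/\sqrt2$. So for small $h$, \eqref{mV} gives $\mathrm D(x;\theta_r,\theta)\ge c_1\rho(\theta,\theta_r)^2$ throughout one of the balls, with $c_1>0$ independent of $\theta$. Each ball has positive $\mu_r$-measure. Lemma \ref{lem3}, applied to a continuous bump function in each ball, proves \eqref{coerc}.

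By \eqref{ftc}, \eqref{comp2} and Lemmas \ref{lem3} and \ref{lem4}, there is $\Xi=O_p(1)$ such that for all $\theta$ and all anchored $I\subset\mathcal I_r$,
\begin{equation}\label{upper}
\sum_{i\in I}\{g_i(\theta)-g_i(\theta_r)\}\le-\sum_{i\in I}\mathrm D_{i-1}(\theta_r,\theta)+\Xi(\sqrt n+\kappa|I|)\rho(\theta,\theta_r).
\end{equation}

Suppose that $\tilde k\le k_*$; the other case is symmetric. Put
\[
\rho_r=\rho(\hat\theta_r,\theta_r),\qquad \rho_3=\rho(\hat\theta_2,\theta_1)\le\rho_2+\ve,\qquad
\Sigma=\sum_{\tilde k<i\le k_*}\mathrm D_{i-1}(\theta_1,\hat\theta_2).
\]
For large $n$, the point $(k_*,\theta_1,\theta_2)$ is admissible in \eqref{pilot} and its penalty is bounded. Compare the maximum with the value at this point. Apply \eqref{upper} on the three anchored intervals $(0,\tilde k]$, $(\tilde k,k_*]$ and $(k_*,n]$, and \eqref{coerc} on the first and the last. This gives
\[
c\tilde k\rho_1^2+c(n-k_*)\rho_2^2+\Sigma+(n/\tilde k)^2
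\le\Xi(\sqrt n+\kappa\tilde k)\rho_1+\Xi(\sqrt n+\kappa n)(2\rho_2+\ve)+C .
\]
By Young's inequality,
\[
\Xi(\sqrt n+\kappa\tilde k)\rho_1\le\frac c2\tilde k\rho_1^2+\frac{\Xi^2}c\Bigl(\frac n{\tilde k}+n\kappa^2\Bigr)
\le\frac c2\tilde k\rho_1^2+\Bigl(\frac n{\tilde k}\Bigr)^2+O_p(1+n\kappa^2).
\]
The term in $\rho_2$ is absorbed in the same way. Since $n\ve^2\to\infty$ and $\kappa=o(\ve)$, we arrive at
\[
\tilde k\rho_1^2+n\rho_2^2+\Sigma=o_p(n\ve^2).
\]
Thus $\rho_2=o_p(\ve)$, and $\rho_3\ge\ve/2$ with probability tending to one. By \eqref{coerc}, either $k_*-\tilde k<n/\sqrt T$ or $c(k_*-\tilde k)\ve^2/4\le\Sigma$. In both cases $k_*-\tilde k=o_p(n)$. So $\tilde k/n$ is bounded away from zero with probability tending to one, and $\rho_1=o_p(\ve)$.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt
Bai, J. (2000). Vector autoregressive models with structural changes in regression coefficients and in variance-covariance matrices. \emph{Ann. Econ. Finance} 1, 303--339.

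Bibby, B. M. and S{\o}rensen, M. (1995). Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1, 17--39.

Casini, A. and Perron, P. (2018). Continuous record asymptotics for change-points models. arXiv:1803.10881.

Chen, F., Mamon, R. and Nkurunziza, S. (2016). Determination of a structural break in a mean-reverting process. arXiv:1610.03153.

Da Prato, G. and Zabczyk, J. (1996). \emph{Ergodicity for Infinite Dimensional Systems}. Cambridge University Press.

Gobet, E. (2002). LAN property for ergodic diffusions with discrete observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38, 711--737.

Hinkley, D. V. (1970). Inference about the change-point in a sequence of random variables. \emph{Biometrika} 57, 1--17.

Iacus, S. M. and Yoshida, N. (2012). Estimation for the change point of volatility in a stochastic differential equation. \emph{Stochastic Process. Appl.} 122, 1068--1092.

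Ibragimov, I. A. and Has'minskii, R. Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

Kulik, A. and Scheutzow, M. (2015). A coupling approach to Doob's theorem. \emph{Rend. Lincei Mat. Appl.} 26, 83--92.

Kurtz, T. G. and Protter, P. (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19, 1035--1070.

Larsen, K. B. (2026). Breakpoint detection in state-space models. arXiv:2612.07424.

Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

Pap, G. and Szab\'o, T. T. (2015). Change detection in the Cox-Ingersoll-Ross model. arXiv:1502.07102.

Rubin, H. and Song, K.-S. (1995). Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. \emph{Ann. Statist.} 23, 732--739.

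Siegmund, D. (1988). Confidence sets in change-point problems. \emph{Internat. Statist. Rev.} 56, 31--48.

Tonaki, Y., Kaino, Y. and Uchida, M. (2021). Estimation for change point of discretely observed ergodic diffusion processes. arXiv:2102.06871.

Tonaki, Y. and Uchida, M. (2021). Change point inference in ergodic diffusion processes based on high frequency data. arXiv:2104.11438.
\par\endgroup

\end{document}
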